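\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\Sphere}{\mathbb S^{d-1}}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\sK}{\mathcal K^d_{(0)}}
\newcommand{\fv}{\mathfrak f}
\newcommand{\Fv}{\boldsymbol{\mathfrak f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\dodn}{\overset{{\rm d}}\longrightarrow}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}

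\begin{document}

\title[Strongly convex hulls of random samples by coupling]{A coupling proof of the limit theorems for strongly convex hulls of random samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $n$ independent uniform points in a convex body $K\subset\R^d$. Marynych and Molchanov showed that the set of translations keeping these points inside $K$, magnified $n$ times, converges in distribution to a Poisson zero cell $Z$. For strictly convex and regular $K$, they also showed that the $f$-vector of the $K$-hull of the points converges, with all moments, to the $f$-vector of the polar of $Z$. We give a short proof of both results. Ordering the points by the gauge function of $K$ places all samples and the limit on one probability space. There only the first $N$ points matter, where $N$ does not depend on $n$ and has finite moments. The $f$-vector is eventually equal to its limit, and its moments converge by dominated convergence. Strict convexity is not needed.
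\end{abstract}

\keywords{Cone measure, coupling, $f$-vector, $K$-hull, zero cell}
\subjclass[2020]{Primary: 60D05; secondary: 52A22, 52B05}

\maketitle
\tableofcontents

\begin{center}{\sc List of notation}\end{center}

\noindent
\begin{tabular}{cl}
$\sK$ & -- compact convex sets in $\R^d$ with the origin as an interior point,\\
$\Int A$, $\partial A$, $\conv A$ & -- interior, boundary and convex hull of $A$,\\
$h(A,\cdot)$, $A^o$ & -- support function of $A$ and the polar set $\{w:h(A,w)\leq1\}$,\\
$g_K$ & -- gauge function of $K\in\sK$, that is, $g_K(x)=\inf\{r>0:x\in rK\}$,\\
$V_0,\dots,V_d$ & -- intrinsic volumes, $V_d$ being the Lebesgue measure,\\
$\mathcal H_{d-1}$, $S_{d-1}(K,\cdot)$ & -- Hausdorff measure and the surface area measure of $K$,\\
$\mathbf f(P)$ & -- vector of face numbers $(f_0(P),\dots,f_{d-1}(P))$ of a polytope $P$.
\end{tabular}

\medskip\noindent
A closed convex set is \emph{regular} if it has only one outer unit normal at each boundary point. Compact convex sets converge in the sense of the Hausdorff metric.

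\section{Introduction}

Fix $K\in\sK$, and let $\Xi_n=\{\xi_1,\dots,\xi_n\}$ consist of independent points with the uniform distribution on $K$. The translates of $K$ covering $\Xi_n$ intersect in a set $Q_n$, called the $K$-hull of the sample. These translates are the sets $K-x$ with $x$ in the Minkowski difference
\[
  X_n:=\{x\in\R^d:\Xi_n+x\subset K\}=\bigcap_{i=1}^n(K-\xi_i).
\]

Unlike the ordinary convex hull, $Q_n$ does not become more complex as $n$ grows. Fodor, Kevei and V\'{\i}gh \cite{FKV} discovered this for the disk, where the mean number of vertices tends to $\pi^2/2$. Other planar bodies were treated in \cite{FPV}, and balls in higher dimensions in \cite{F}. The general result is due to Marynych and Molchanov \cite{MM}. They proved that $nX_n$ converges in distribution to the zero cell $Z$ of a Poisson hyperplane process. They also defined an $f$-vector $\Fv(Q_n)$ and proved, for strictly convex and regular $K$, that it converges to $\mathbf f(Z^o)$ in distribution and with all moments.

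The proof in \cite{MM} has several stages. A theorem of Kiderlen and Rataj \cite{KR} on volumes of erosions gives the limit of the containment functional. This is converted into convergence of point processes whose atoms are convex sets, and then a long geometric argument shows that $\Fv$ is continuous at the limiting process. The moments of $\Fv(Q_n)$ are bounded by the method of \cite{KMTT}, and those of the intrinsic volumes by a separate calculation. The convergence of $nX_n$ was later extended to families of affine maps in \cite{KMM}, and to non-uniform samples from non-convex sets in \cite{V}. Marynych and Sadok \cite{MS} use the point process approach to study peelings, still for strictly convex and regular $K$.

In this paper we obtain the limit theorems for $X_n$, its intrinsic volumes and $\Fv(Q_n)$ from a single construction. Write each sample point as a multiple of a point of $\partial K$, and list the points from the outermost one inwards. The boundary points then form an i.i.d.\ sequence independent of the radii, so one sequence can serve for all $n$. The radii, for all $n$, can be read off from one Poisson process on the half-line. Lemma~\ref{lem:local} provides a random index $N$, \emph{the same for all $n$}, beyond which no point affects $X_n$ or its faces. This settles the moments. It also reduces the limit theorems to the fact that a simple polytope keeps its combinatorial type when its finitely many defining inequalities are slightly perturbed. We use only textbook convexity and probability, together with Brouwer's fixed point theorem. No result of \cite{MM} is used. The formula for $\E f_0(Z)$ and the application to $K$-facets given there are separate matters, which we do not revisit.

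The closest earlier argument is that of Richey and Sarkar \cite{RS}. For Poisson samples from a ball, they prove the convergence of the rescaled intersection by coupling it with a cell of a tessellation by spheres. They localise by coupon collecting, as we do; a related covering argument appears in \cite[Section~6.3]{MM}. Representing order statistics by Poisson arrival times in order to obtain almost sure limits is a classical device, see \cite{LWZ}. The stability of linearly independent active constraints is familiar from parametric optimisation. The packing argument in the Appendix goes back to Ewald, Larman and Rogers \cite{ELR}.

Section~\ref{sec:faces} recalls the definition of $\Fv$ and contains two deterministic lemmas. The coupling is built in Section~\ref{sec:samples}, where it gives the limit theorem for $X_n$ (Theorem~\ref{thm:cell}). The limit theorem for $\Fv(Q_n)$ (Theorem~\ref{thm:f}) follows in Section~\ref{sec:f}. The Appendix verifies the general position condition under which $\Fv(Q_n)$ is defined.

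\section{Facial structure of intersections of convex sets}
\label{sec:faces}

\subsection{General position and the contact complex}

We start with Definitions~3.1, 3.3 and~4.4 of \cite{MM}, for finite families. Let $\sL=(L_1,\dots,L_m)$ be a family of compact convex sets, let $\conv(\sL)$ be the convex hull of their union, and put $\sM(A):=\{i:L_i\cap A\neq\varnothing\}$. Recall that a face of a convex set is a convex subset containing both endpoints of every segment in the set whose midpoint it contains. A face is proper if it is neither empty nor the whole set. An exposed face is the intersection of the set with a supporting hyperplane.

\begin{definition}
\label{def:f}
The family $\sL$ is in \emph{general position} if
\begin{equation}
  \label{eq:gp}
  \sum_{i\in\sM(A)}\big(1+\dim(A\cap L_i)\big)\leq 1+\dim A
\end{equation}
whenever $A$ is a closed convex subset of an exposed face of $\conv(\sL)$. In this case $\fv_k(\sL)$ is the number of distinct $(k+1)$-element sets of the form $\sM(F)$, where $F$ is a proper face of $\conv(\sL)$, and $\Fv(\sL):=(\fv_0(\sL),\dots,\fv_{d-1}(\sL))$. The vector $\Fv(Q_n)$ is that of the family $\sL_{\Xi_n}:=((K-\xi_i)^o)_{i\leq n}$.
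\end{definition}

It is easier to work before taking polars. Let $C_1,\dots,C_m$ be closed convex sets with the origin in their interiors, and let $X$ be their intersection. For $x\in X$, put $I(x):=\{i:x\in\partial C_i\}$.

\begin{definition}
The \emph{contact complex} of $C_1,\dots,C_m$ is
\[
  \Delta:=\{I\neq\varnothing: I\subset I(x)\text{ for some }x\in X\}.
\]
Write $f_k(\Delta)$ for the number of its $(k+1)$-element members, and $\mathbf f(\Delta):=(f_0(\Delta),\dots,f_{d-1}(\Delta))$. The sets $C_1,\dots,C_m$ are \emph{transversal} if they are regular and, for each $x\in X$, the outer unit normals at $x$ to the sets $C_i$, $i\in I(x)$, are linearly independent.
\end{definition}

\begin{lemma}
\label{lem:dual}
Let $C_1,\dots,C_m$ be transversal, with $X$ bounded. Then $\sL:=(C_1^o,\dots,C_m^o)$ is in general position and $\Fv(\sL)=\mathbf f(\Delta)$. If all $C_i$ are half-spaces, then also $\mathbf f(\Delta)=\mathbf f(X^o)$.
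\end{lemma}

\begin{proof}
By polarity, $\conv(\sL)=X^o$, and the exposed faces of this body are
\[
  F_x:=\{w\in X^o:\langle w,x\rangle=1\},\quad x\in\partial X.
\]
A point $w$ lies in $C_i^o\cap F_x$ exactly when the hyperplane $\{z:\langle w,z\rangle=1\}$ supports $C_i$ at $x$. Hence $C_i^o\cap F_x$ is empty for $i\notin I(x)$. For $i\in I(x)$ it is a single point $p_i$, a positive multiple of the normal to $C_i$ at $x$. The face $F_x$ is the convex hull of these linearly independent points, so it is a simplex. For $A\subset F_x$, the sum in \eqref{eq:gp} counts the vertices of this simplex lying in $A$, and there are at most $1+\dim A$ of them.

Every proper face lies in an exposed face, and a face of a face is a face, see \cite[Section~2.1]{S}. Thus the proper faces of $X^o$ are precisely the sets $F=\conv\{p_i:i\in I\}$ with $x\in\partial X$ and $\varnothing\neq I\subset I(x)$. For such a face, $\sM(F)=I$ and $\dim F=|I|-1$. This gives $\Fv(\sL)=\mathbf f(\Delta)$. For half-spaces, $p_i$ does not depend on $x$, so that $F\mapsto\sM(F)$ is a bijection onto $\Delta$.
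\end{proof}

\subsection{Perturbations of a simple polytope}

\begin{lemma}
\label{lem:stable}
Let $\ell_i(x):=\langle v_i,x\rangle-a_i$, where $v_i\neq0$ and $a_i>0$, $i=1,\dots,m$. Assume that the half-spaces $\{\ell_i\leq0\}$ are transversal, with bounded intersection $P$ and contact complex $\Delta$. Let $\varphi_{n,i}:\R^d\to\R$ be convex functions converging to $\ell_i$ locally uniformly as $n\to\infty$. Denote by $P_n$ and $\Delta_n$ the intersection and the contact complex of the sets $\{\varphi_{n,i}\leq0\}$, $i=1,\dots,m$. Then $P_n\to P$, $P_n^o\to P^o$, and $\Delta_n=\Delta$ for all large $n$.
\end{lemma}

\begin{proof}
For large $n$ we have $\varphi_{n,i}(0)<0$, so $\{\varphi_{n,i}\leq0\}$ has the origin in its interior and has boundary $\{\varphi_{n,i}=0\}$. Let $\eps\in(0,1)$. The function $\max_i\ell_i$ is negative on $(1-\eps)P$ and positive on $(1+\eps)\partial P$. By compactness, the same is eventually true of $\max_i\varphi_{n,i}$. As $P_n$ is convex, then
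\[
  (1-\eps)P\subset P_n\subset(1+\eps)P.
\]
These inclusions and their polars give the first two claims.

If $I\in\Delta_n$ for infinitely many $n$, take for these $n$ points $x_n\in P_n$ with $\varphi_{n,i}(x_n)=0$, $i\in I$. A cluster point of $(x_n)$ lies in $P$ and shows that $I\in\Delta$.

Conversely, let $I=I(x)$ with $x\in\partial P$. By transversality, there are vectors $w_j$, $j\in I$, such that $\langle v_i,w_j\rangle=\delta_{ij}$ for $i,j\in I$. For $t$ in the cube $T:=[-\delta,\delta]^I$, put $x(t):=x+\sum_{j\in I}t_jw_j$, so that $\ell_i(x(t))=t_i$ for $i\in I$. Choose $\delta>0$ so small that $\ell_j(x(t))<0$ on $T$ for all $j\notin I$. For large $n$, also $\varphi_{n,j}(x(t))<0$ on $T$ for all $j\notin I$, and the continuous map
\[
  t\mapsto\big(t_i-\varphi_{n,i}(x(t))\big)_{i\in I}
\]
sends $T$ into itself, since it tends to zero uniformly. By Brouwer's theorem it has a fixed point $t$. Then $\varphi_{n,i}(x(t))=0$ for $i\in I$ and $x(t)\in P_n$. So $I$ and its non-empty subsets belong to $\Delta_n$. Since there are only finitely many index sets, $\Delta_n=\Delta$ for large $n$.
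\end{proof}

\section{Minkowski differences generated by random samples}
\label{sec:samples}

\subsection{Convergence to the zero cell}

Let $\{(t_i,u_i):i\geq1\}$ be a Poisson process on $(0,\infty)\times\Sphere$ with intensity measure $V_d(K)^{-1}\,\dd t\,S_{d-1}(K,\dd u)$. Its \emph{zero cell} is
\[
  Z:=\bigcap_{i\geq1}\{x\in\R^d:\langle u_i,x\rangle\leq t_i\}.
\]
The following statement comprises Theorem~5.1, Corollary~5.3 and Proposition~5.4 of \cite{MM}.

\begin{theorem}
\label{thm:cell}
Let $K\in\sK$. Then $nX_n\dodn Z$ and $n^{-1}X_n^o\dodn Z^o$ as $n\to\infty$. Moreover, $(n^jV_j(X_n))_{j=0,\dots,d}$ converges to $(V_j(Z))_{j=0,\dots,d}$ in distribution and with all mixed moments, which are finite.
\end{theorem}

\subsection{The coupling}

Write $g:=g_K$. We recall some standard facts, see \cite[Sections~1.5, 1.7, 2.2 and~4.2]{S}. At $\mathcal H_{d-1}$-almost every $y\in\partial K$ the outer unit normal $u(y)$ is unique. At such a point the sublinear function $g$ is differentiable, with gradient $u(y)/h(K,u(y))$. The measure $S_{d-1}(K,\cdot)$ is the image under $u$ of $\mathcal H_{d-1}$ on $\partial K$.

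In the coordinates $x=ry$, where $r>0$ and $y\in\partial K$, the volume element is $r^{d-1}h(K,u(y))\,\dd r\,\mathcal H_{d-1}(\dd y)$. Hence a uniform point of $K$ can be written as $(1-U)^{1/d}y$, where $U$ is uniform on $(0,1)$, and $y$ is independent of $U$ and distributed according to the \emph{cone measure}
\[
  \nu(\dd y):=\frac{h(K,u(y))}{d\,V_d(K)}\,\mathcal H_{d-1}(\dd y).
\]
Every non-empty relatively open subset of $\partial K$ has positive cone measure.

Let $y_1,y_2,\dots$ be independent with law $\nu$. Independently of them, let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$. Define
\begin{equation}
  \label{eq:coupling}
  s_{n,i}:=1-\Big(1-\frac{\Gamma_i}{\Gamma_{n+1}}\Big)^{1/d},\qquad
  \xi_{n,i}:=(1-s_{n,i})\,y_i,\qquad i=1,\dots,n.
\end{equation}
The vector $(\Gamma_i/\Gamma_{n+1})_{i\leq n}$ has the law of $n$ independent uniform variables arranged in increasing order. Sorting a sample by its radii leaves the boundary points i.i.d.\ and independent of the radii. Therefore, for each $n$, the set $\{\xi_{n,1},\dots,\xi_{n,n}\}$ has the law of $\Xi_n$. From now on $X_n$ and $Q_n$ are built from these points, and $\Delta_n$ is the contact complex of the sets $K-\xi_{n,i}$, $i\leq n$.

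Put $u_i:=u(y_i)$ and $v_i:=\nabla g(y_i)=u_i/h(K,u_i)$. Then
\begin{equation}
  \label{eq:v}
  \langle v_i,y_i\rangle=1\qquad\text{and}\qquad\langle v_i,x\rangle\leq g(x),\quad x\in\R^d.
\end{equation}
The pairs $(\Gamma_i,u_i)$ form a Poisson process with intensity $(d\,V_d(K))^{-1}h(K,u)\,\dd\gamma\,S_{d-1}(K,\dd u)$. The substitution $t=\gamma h(K,u)/d$ turns this measure into $V_d(K)^{-1}\,\dd t\,S_{d-1}(K,\dd u)$. So the zero cell is realised on the same probability space as
\[
  Z=\bigcap_{i\geq1}H_i,\qquad H_i:=\{x:\langle v_i,x\rangle\leq\Gamma_i/d\}.
\]

Cover $\partial K$ by finitely many non-empty relatively open sets $U_1,\dots,U_q$, so small that $g(y-z)\leq1/2$ whenever $y$ and $z$ lie in the same set. Let $\tau$ be the first time by which the sequence $(y_i)$ has visited all of them, and put
\[
  N:=\max\{i:\Gamma_i\leq2\Gamma_\tau\}.
\]
Note that $N\geq\tau$, and that neither variable depends on $n$.

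\begin{lemma}
\label{lem:local}
The variables $\tau$, $\Gamma_\tau$ and $N$ have finite moments of all orders. Furthermore, almost surely:
\begin{itemize}
\item[(i)] the set $\bigcap_{i\leq\tau}H_i$ lies in $(2\Gamma_\tau/d)K$, and in $\Int H_j$ for all $j>N$;
\item[(ii)] for $n\geq\tau$, the set $\bigcap_{i\leq\tau}(K-\xi_{n,i})$ lies in $2s_{n,\tau}K$, and in $\Int(K-\xi_{n,j})$ for all $N<j\leq n$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\P\{\tau>k\}\leq\sum_{l=1}^q(1-\nu(U_l))^k$, and $\tau$ is independent of $(\Gamma_i)$. Given $\tau$, the variable $\Gamma_\tau$ is a sum of $\tau$ independent standard exponential variables. Given $\tau$ and $\Gamma_\tau$, the variable $N-\tau$ is Poisson with mean $\Gamma_\tau$. Hence all the moments are finite.

For each $z\in\partial K$ there is an $i\leq\tau$ with $g(y_i-z)\leq1/2$. By \eqref{eq:v}, $\langle v_i,z\rangle=1-\langle v_i,y_i-z\rangle\geq1/2$. By homogeneity,
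\begin{equation}
  \label{eq:net}
  g(x)\leq2\max_{i\leq\tau}\langle v_i,x\rangle,\quad x\in\R^d.
\end{equation}
For $x$ from the set in (i) and $j>N$, this gives $\langle v_j,x\rangle\leq g(x)\leq2\Gamma_\tau/d<\Gamma_j/d$, proving (i).

Now let $x$ belong to the set in (ii). For $i\leq\tau$, \eqref{eq:v} gives $1-s_{n,i}+\langle v_i,x\rangle\leq g(\xi_{n,i}+x)\leq1$, so that $\langle v_i,x\rangle\leq s_{n,i}\leq s_{n,\tau}$. By \eqref{eq:net}, $g(x)\leq2s_{n,\tau}$. The function $p\mapsto1-(1-p)^{1/d}$ is convex and vanishes at zero, whence $s_{n,j}/s_{n,\tau}\geq\Gamma_j/\Gamma_\tau>2$ for $N<j\leq n$. For these $j$,
\[
  g(\xi_{n,j}+x)\leq1-s_{n,j}+2s_{n,\tau}<1.\qedhere
\]
\end{proof}

Thus the sets with indices above $N$ change neither the intersections nor the contact complexes. In particular, $Z=H_1\cap\dots\cap H_N$ is a polytope, and
\begin{equation}
  \label{eq:dom}
  f_k(\Delta_n)\leq N^{k+1}\quad\text{for all }n\in\NN\text{ and }k=0,\dots,d-1.
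\end{equation}

\begin{proposition}
\label{prop:as}
For every $K\in\sK$, almost surely $nX_n\to Z$, $n^{-1}X_n^o\to Z^o$, and $\mathbf f(\Delta_n)=\mathbf f(Z^o)$ for all large $n$.
\end{proposition}

\begin{proof}
Fix a finite set $I\subset\NN$ and condition on $(y_i)$. Suppose that $\sum_{i\in I}c_iv_i=0$ is a non-trivial linear relation. The hyperplanes $\partial H_i$, $i\in I$, can then have a common point only if $\sum_{i\in I}c_i\Gamma_i=0$. This has probability zero, since $(\Gamma_i)_{i\in I}$ has a density. There are countably many $I$, so $H_1,\dots,H_N$ are almost surely transversal.

Almost surely $\Gamma_{n+1}/n\to1$, and then $ns_{n,i}\to\Gamma_i/d$ for every $i$. We have $n(K-\xi_{n,i})=\{\varphi_{n,i}\leq0\}$ for the convex function
\[
  \varphi_{n,i}(x):=n\Big(g\big(y_i+n^{-1}(x-ns_{n,i}y_i)\big)-g(y_i)\Big).
\]
Since $g$ is differentiable at $y_i$,
\[
  \varphi_{n,i}(x)\to\big\langle v_i,x-(\Gamma_i/d)y_i\big\rangle=\langle v_i,x\rangle-\Gamma_i/d
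\]
locally uniformly in $x$. Apply Lemma~\ref{lem:stable} to each realisation, with $m=N$. By Lemma~\ref{lem:local}, here $P=Z$ and, for $n\geq N$, the perturbed family has intersection $nX_n$ and contact complex $\Delta_n$. We obtain both limits, and find that $\Delta_n$ is eventually the contact complex $\Delta$ of $H_1,\dots,H_N$. Finally, $\mathbf f(\Delta)=\mathbf f(Z^o)$ by Lemma~\ref{lem:dual}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cell}}

All the claims on convergence in distribution follow from Proposition~\ref{prop:as} and the continuity of the intrinsic volumes. Put $K':=K+(-K)$, a body which contains $K$ and $X_n$. If $n<\tau$, then $nX_n\subset\tau K'$. If $n\geq\tau$, use Lemma~\ref{lem:local}(ii) and the inequality $s_{n,\tau}\leq\Gamma_\tau/\Gamma_{n+1}$. In both cases
\[
  nX_n\subset R_nK',\qquad R_n:=\tau+2\Gamma_\tau\,\frac{n}{\Gamma_{n+1}},
\]
and so $V_j(nX_n)\leq R_n^jV_j(K')$. For $n\geq m$ we have $\E(n/\Gamma_{n+1})^m=n^m(n-m)!/n!$, which tends to $1$. By Lemma~\ref{lem:local} and the Cauchy--Schwarz inequality, $\limsup_{n}\E R_n^m<\infty$ for every $m\in\NN$. Hence every monomial in $V_0(nX_n),\dots,V_d(nX_n)$ is uniformly integrable, and the moments converge to finite limits. \qed

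\section{Convergence of \texorpdfstring{$\Fv$}{f}-vectors}
\label{sec:f}

The next result contains Theorems~6.1 and~6.2 of \cite{MM}, where $K$ is also assumed to be strictly convex.

\begin{theorem}
\label{thm:f}
Let $K\in\sK$ be regular. Then, for each $n$, the family $\sL_{\Xi_n}$ is almost surely in general position, and $\Fv(Q_n)\dodn\mathbf f(Z^o)$ as $n\to\infty$. All mixed moments converge as well. In particular,
\[
  \lim_{n\to\infty}\E\,\fv_k(Q_n)^m=\E f_k(Z^o)^m<\infty,\qquad k=0,\dots,d-1,\quad m\in\NN.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transversal} in the Appendix, the sets $K-\xi_{n,i}$, $i\leq n$, are almost surely transversal. Lemma~\ref{lem:dual} then gives general position and $\Fv(Q_n)=\mathbf f(\Delta_n)$. By Proposition~\ref{prop:as}, almost surely this vector equals $\mathbf f(Z^o)$ for all large $n$. By \eqref{eq:dom}, any monomial in its components is bounded, for all $n$, by one fixed power of $N$. This power is integrable by Lemma~\ref{lem:local}, so dominated convergence applies.
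\end{proof}

\begin{remark}
Regularity and the Appendix serve only to show that $\Fv(Q_n)$ is defined and equals $\mathbf f(\Delta_n)$. The convergence of $\mathbf f(\Delta_n)$ to $\mathbf f(Z^o)$, with all moments, has been proved for every $K\in\sK$. Here $f_k(\Delta_n)$ is the number of $(k+1)$-element subsets of the sample that lie on the boundary of some translate of $K$ covering the whole sample.
\end{remark}

\section{Appendix}

\subsection{Convex bodies with a common support point and normal}

The following lemma can be deduced from the theorem of Ewald, Larman and Rogers \cite{ELR} on the directions of segments in the boundary of a convex body. We prove it directly, borrowing their idea of packing the regions introduced by Macbeath \cite{M}.

\begin{lemma}
\label{lem:null}
For $A,B\in\sK$, the compact set
\[
  D(A,B):=\{a-b:\ a\in A,\ b\in B,\ a+b\in\partial(A+B)\}
\]
has Lebesgue measure zero.
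\end{lemma}

\begin{proof}
Put $C:=A+B$. For $z\in C$, consider the origin symmetric convex set $W(z):=\{w:z+w\in C,\ z-w\in C\}$. Fix $\eps\in(0,1/2)$. If $z\in(1-\eps)\partial C$, then $W(z)$ contains $\eps(C\cap(-C))$, and
\[
  1\geq g_C(z+w)\geq2g_C(z)-g_C(z-w)\geq1-2\eps,\quad w\in W(z).
\]
So there is a finite maximal family of points $z_j\in(1-\eps)\partial C$ for which the sets $z_j+\frac12W(z_j)$ are pairwise disjoint, and
\begin{equation}
  \label{eq:pack}
  \sum_jV_d\big(\tfrac12W(z_j)\big)\leq\big(1-(1-2\eps)^d\big)V_d(C)\leq2d\eps V_d(C).
\end{equation}
Fix decompositions $z_j=a_j+b_j$ with $a_j\in A$ and $b_j\in B$.

Each point of $(1-\eps)D(A,B)$ has the form $a-b$, where $a\in A$, $b\in B$ and $z:=a+b\in(1-\eps)\partial C$. By maximality, $z+\frac12W(z)$ meets some $z_j+\frac12W(z_j)$. Let $c:=(z+z_j)/2$. By the convexity of $C$,
\[
  z_j-z\in\tfrac12W(z)+\tfrac12W(z_j)\subset W(c).
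\]
Thus $p:=c+z_j-z$ lies in $C$. Since $z_j=(c+p)/2$, averaging the points $c\pm w$ with $p$ shows that $W(c)\subset2W(z_j)$. The points $a+b_j$ and $a_j+b$ lie in $C$ and have midpoint $c$, so their difference satisfies
\[
  (a-b)-(a_j-b_j)\in2W(c)\subset4W(z_j).
\]
Hence the sets $a_j-b_j+4W(z_j)$ cover $(1-\eps)D(A,B)$. By \eqref{eq:pack}, their total volume is at most $8^d\cdot2d\eps V_d(C)$. It remains to let $\eps\downarrow0$.
\end{proof}

\subsection{Transversality of random translates}

\begin{lemma}
\label{lem:transversal}
Let $K\in\sK$ be regular, and let $\xi_1,\dots,\xi_n$ be independent and uniform in $K$. Then the sets $K-\xi_1,\dots,K-\xi_n$ are almost surely transversal.
\end{lemma}

\begin{proof}
We may assume that all $\xi_i$ lie in $\Int K$. For non-empty $I\subset\{1,\dots,n\}$, put $X_I:=\bigcap_{i\in I}(K-\xi_i)\in\sK$. Suppose that at some $x\in X_n$ the normals $e_i:=u(\xi_i+x)$, $i\in I(x)$, are linearly dependent. Since $\langle e_i,x\rangle=h(K-\xi_i,e_i)>0$, a non-trivial relation between them has coefficients of both signs. So there are disjoint non-empty sets $I,J\subset I(x)$ and positive numbers $\lambda_i$ with
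\[
  w:=\sum_{i\in I}\lambda_ie_i=\sum_{j\in J}\lambda_je_j,
\]
and $w\neq0$ because $\langle w,x\rangle>0$. The point $x$ maximises $\langle w,\cdot\rangle$ both on $X_I$ and on $X_J$. Therefore $x+x\in\partial(X_I+X_J)$, and so $0\in D(X_I,X_J)$.

Fix disjoint non-empty $I$ and $J$. It suffices to show that the set $E$ of all $(\xi_1,\dots,\xi_n)\in(\Int K)^n$ with $0\in D(X_I,X_J)$ is Lebesgue null. This set is relatively closed, as $X_I$ and $X_J$ vary continuously on $(\Int K)^n$. Adding the same $t\in\R^d$ to all $\xi_i$, $i\in I$, replaces $D(X_I,X_J)$ by $D(X_I,X_J)-t$. Starting from a point of $E$, such a shift leads to a point of $E$ only if $t\in D(X_I,X_J)$. By Lemma~\ref{lem:null}, $E$ meets every $d$-dimensional plane parallel to these shifts in a null set. Fubini's theorem completes the proof.
\end{proof}

\end{document}
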